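# A Quadratic Isoperimetric Inequality for Rearrangement Groups of Connected Fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finitely presented group defined by rewriting connected graphs, with rules having at most two terminals, has at most quadratic Dehn function. This extends Guba's theorem on Thompson's group $F$ to all finitely presented rearrangement groups of connected, finitely branching edge replacement systems, and to all finitely presented annular diagram groups.

---

Thompson's group $F$ is described by one rule: an edge of a path may be replaced by two consecutive edges. On a cycle the same rule gives Thompson's group $T$. Arbitrary rules on paths and cycles give the diagram groups and annular diagram groups of Guba and Sapir [GS1]. If an edge may be replaced by a graph with branches and cycles, one gets the rearrangement groups of Belk and Forrest [BF], which act on the Vicsek fractal, on Julia sets and on other self-similar spaces. We begin with a definition that covers these constructions.

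Our graphs are finite and may have loops and multiple edges. We call their vertices *points* and their edges *wires*, keeping the usual words for cube complexes. Points and ends of wires carry labels. Subgraphs need not be induced. A *leg* of a subgraph is an end of a wire that is attached to the subgraph although the wire does not belong to it. A *piece* is a non-empty connected subgraph with at most two legs.

A *rule* is a pair of pieces with the same numbered legs. A *move* consists of choosing an embedding of one side of a rule, preserving labels and degrees, and replacing its image by the other side.

Fix finitely many rules. We call $G$ a *two-terminal rewriting group* if it acts on a CAT(0) cube complex $X$ whose vertices $x$ carry connected graphs $\Gamma_x$, so that the following hold.

1. The edges at $x$ correspond bijectively to the moves applicable to $\Gamma_x$. For an edge from $x$ to $y$, the graph $\Gamma_y$ is identified with the result of the move, and the reverse edge is the inverse move.
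2. Edges at $x$ span a cube if and only if their pieces are pairwise disjoint. Opposite edges of a square carry the same move, and the identifications around a square agree.
3. The action preserves this structure, and every isomorphism $\Gamma_x\to\Gamma_y$ is induced by exactly one element of $G$.

The *Dehn function* of a finite presentation assigns to $n$ the largest number of relators needed to reduce a trivial word of length at most $n$. Up to the usual equivalence it depends only on the group. It is linear for hyperbolic groups and at least quadratic for all others [Ol].

Guba [Gu] proved that the Dehn function of $F$ is quadratic. He suggested studying the groups $F_n$ and other diagram groups, especially those over $\langle x\mid x^3=x^2\rangle$. Zhang settled the case of $F_n$ (see [Mi]), and Migliorini [Mi] that of $T$ and $T_n$. For $V$, Lorrain [Lo] obtained the bound $n^6$. Weis [We] gave a criterion for polynomial homological filling in cube complexes, which applies to all Higman–Thompson groups. Our main result is the following.

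**Theorem 1.** *Every finitely presented two-terminal rewriting group has at most quadratic Dehn function. Thus it is either hyperbolic or has Dehn function equivalent to $n^2$.*

**Corollary 1.** *The following groups have at most quadratic Dehn function whenever they are finitely presented:*

*a) the rearrangement group of an expanding edge replacement system whose base graph and replacement graph are connected, with the initial and terminal vertices of the replacement graph of degree one;*

*b) any annular diagram group, and in particular any diagram group.*

Indeed, properties 1–3 describe the CAT(0) cube complexes constructed in [BF, Section 3] and in [Fa1, Fa2]. To match the definitions, regard a directed edge, or a letter, as a point with two ends labelled "in" and "out". In b) we may keep only the relations that occur in a finite generating set, since reduced diagrams are unique.

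Part a) applies to the Vicsek family, which has type $F_\infty$ by [BF]. We know of no earlier estimate for the Dehn functions of these groups. Part b) applies to all the groups $T_{n,r}$. It also applies to the diagram groups over $\langle x\mid x^3=x^2\rangle$, which are finitely presented because the semigroup is finite [Fa1].

The paper is organized as follows. In Section 1 we replace the graphs by cacti. In Section 2 we use finite presentability to find a non-positively curved subcomplex of $X$ in which subgraphs with few legs can be compressed to bounded size. Section 3 describes these compressions and reduces the theorem to an estimate for paths of compressed graphs. Section 4 proves the estimate for rectangles, using Guba's theorem. In Section 5 we cut an arbitrary closed path into rectangles and much shorter paths.

Several ingredients are borrowed. The elements built from idempotents come from [GS2]. Loops around two crossing hyperplanes were used by Witzel and Zaremsky [WZ] for the Basilica group. The cactus of small cuts goes back to Dinitz, Karzanov and Lomonosov. Our packings adapt top trees [AHLT], Huet's zipper [Hu], and the familiar simulation of a double-ended queue by stacks. Lemma 10 plays the role of the horizontal diagrams of [Gu].

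## 1. Cacti

We use the following standard facts about CAT(0) cube complexes [Sa]. An edge path is geodesic if and only if it crosses no hyperplane twice. Any three vertices have a median. The edges at $x$ that begin geodesics to a given vertex span a cube. Any edge path can be turned into any geodesic with the same ends by flipping across squares and deleting backtracks.

A move destroys the points and wires of its piece. All others *survive*, including the wires that carry its legs. Whatever survives along a path also survives, with the same identification, along every geodesic with the same ends. We therefore treat a surviving point or wire as one object. The vertices of $X$ containing a given object form a convex set. All edges dual to a hyperplane carry the same move or its inverse.

Suppose we cut some wires that survive along a closed path. Then the moves in any one component again form a closed path, regardless of what is done in the other components. To see this, restrict the flips and deletions to that component.

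Call two points equivalent if they cannot be separated by deleting at most two wires. The classes are called *nodes*. After identifying each node to a point, any two nodes can be separated by at most two wires. The result is thus a *cactus*: each wire lies on at most one cycle.

A piece is a union of nodes. A move does not change the nodes outside its piece, since a family of wire-disjoint paths passes through the piece at most once. Hence every node comes from one fixed initial graph or from a side of a rule, and the degrees of nodes are bounded by some $d\ge2$.

From now on $\Gamma_x$ means this cactus, and subgraphs are taken in it. Contracting connected subgraphs of a cactus gives a cactus.

**Lemma 1.** *a) The union of two pieces with a common node is a piece.*

*b) If we cut all wires that survive along a path, every component is a single untouched node or a piece.*

**Proof.** The number of legs is the sum of the degrees minus twice the number of wires. So $U\cup U'$ and $U\cap U'$ have at most four legs together. If $U\cap U'$ has at least two, a) follows. If it has none, it is the whole graph. If it has one, the wire of that leg is missing from one of the pieces, say $U$. By connectedness $U=U\cap U'$, and the union is $U'$.

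Part b) follows from a) by induction on the number of moves. ∎

In particular, the maximal pieces avoiding a given set of nodes are disjoint.

Let $v\ne v'$ be nodes not separated by a bridge. The simple paths between them cover a sequence of cycles, consecutive ones sharing a node. We call this a *chain*. Its *length* is the number of cycles, and its *joints* are $v$, $v'$ and the shared nodes. The joints divide each cycle into two *sides*. A side is either a wire or a two-legged piece, consisting of its inner nodes and everything attached to them.

A piece containing an inner joint but neither $v$ nor $v'$ would have four legs. So moves that spare $v$ and $v'$ spare all the joints.

**Lemma 2.** *Suppose a cactus has degrees at most $d$ and chains of length at most $\rho$. Let $S$ be a non-empty set of nodes. Contracting the maximal pieces that avoid $S$ leaves $O(|S|)$ nodes, with a constant depending on $d$ and $\rho$.*

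**Proof.** Let $H$ be the union of $S$ and all simple paths between its nodes. Each component outside $H$ is a piece attached to one node of $H$.

Delete the bridges of $H$ and call the components *islands*. They form a tree whose leaves meet $S$. Call an island *special* if it meets $S$ or at least three of these bridges. In special islands, mark the nodes of $S$ and the ends of these bridges. There are $O(|S|)$ marked nodes. The other islands form $O(|S|)$ runs, and each run, with everything attached to it, is a piece.

Every cycle of a special island lies on a chain from one fixed marked node of the island to another marked node. So these islands have $O(\rho|S|)$ cycles in total. Cut them at the marked nodes and at the nodes common to two of these cycles. The resulting paths, with everything attached, are pieces.

We have partitioned the cactus into $O(|S|)$ nodes and pieces avoiding $S$. ∎

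Two subgraphs with numbered legs are *equivalent* if moves inside the first turn it into a copy of the second. A two-legged piece is an *arc* if its legs lie on a cycle; otherwise they lie on bridges. For two-legged pieces we also require that both or neither be arcs. This information determines how the piece is divided into nodes.

The *route* of a two-legged piece is the union of the simple paths in it from one leg to the other. The wires separating its legs cut it into two-legged pieces called *beads*. The route of a bead is a node or a chain, and in an arc it is always a node.

## 2. Admissible Graphs

Let $G$ be finitely presented. Choose an equivariant map $\theta$ from its Cayley complex to $X$, sending edges to edge paths and cells to disc diagrams. Its image $E$ is a subcomplex with finitely many orbits of cells. Up to isomorphism, only finitely many graphs occur at vertices of $E$. Let $\rho_0$ bound the lengths of their chains.

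A two-legged piece $I$ is *idempotent* if it is equivalent to the series composition $II$. A two-legged piece is *thick* if, after suitable moves inside it, its route passes through an idempotent. Otherwise it is *thin*. A piece traversed by the route of a thin piece is thin. A chain is *thin* if none of its sides is thick.

Call $\Gamma_x$ *admissible* if

- each of its nodes occurs at some vertex of $E$;
- each of its thin pieces is equivalent to a piece occurring at a vertex of $E$;
- each of its thin chains has length at most $\rho_0$.

Let $X'$ be the component containing $E$ of the full subcomplex spanned by admissible vertices. Let $Y$ be its universal cover.

**Lemma 3.** *The complex $Y$ is CAT(0). There is a constant $k$ such that:*

*a) a piece with at least $k$ beads in an admissible graph is thick;*

*b) two edges at a vertex of $Y$ span a square if their pieces are at distance greater than $k$.*

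**Proof.** Apply several disjoint moves to a graph, and suppose the result is not admissible. The failure is witnessed by a node, by the two leg wires of a piece, or by the two ends of a chain. At most two of the moves create these objects. Undoing the other moves preserves the class of the piece, or the length and the classes of the sides of the chain.

So the failure already appears after at most two of the moves. Hence the links of $X'$ are flag, and $Y$ is CAT(0) by Gromov's criterion (see [Le] for arbitrary dimension).

In a thin piece of an admissible graph, colour each pair of separating wires by the class of the piece between them. There are boundedly many colours, and a monochromatic triangle would give an idempotent. Ramsey's theorem now gives a).

The same argument works in a graph one move away from an admissible one, if we ignore the boundedly many wires created by that move. Thin chains in such a graph are bounded too: consider their first and last joints not created by the move. It follows that thin arcs, thin chains, and finally all thin pieces of such a graph have routes of bounded size.

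Now suppose two disjoint moves at a vertex of $Y$ do not span a square. Applying both gives a thin piece or chain with one end in each of the new pieces. The two moves are therefore at bounded distance. This proves b). ∎

The next lemma is where thick pieces are controlled by finite presentability.

**Lemma 4.** *For each class of idempotents there is a finite list of its members with the following property. Let $U,U'$ be disjoint idempotents in a graph of $X$. Moves inside them turn them into members of their lists, whose routes contain nodes $v,v'$ that occur together at a vertex of $E$.*

**Proof.** Fix a representative $I$ of the class and a sequence of moves $\Delta$ from $I$ to $II$. Starting from $II$, apply $\Delta$ to the last factor and then $\Delta^{-1}$ to the first two factors. The list consists of the graphs along this sequence.

We may assume that $U=II$ at a vertex $x$, and similarly for $U'$. The sequence is a path from $x$ to $gx$, where $g\in G$ induces the isomorphism that is the identity outside $U$. Its translates form a $g$-periodic path.

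Being a node of the route of $U$ is unaffected by moves inside $U$ that spare the node. Call a move inside $U$, and its hyperplane, *essential* if it destroys such a node. Only essential moves create nodes and wires of the route.

We claim that the number of essential hyperplanes separating $x$ from $g^nx$ is unbounded. Let $e$ be the middle wire of $II$. Applying $\Delta$ to the last factor $N$ times gives a vertex $z$ containing the distinct route wires $e,ge,\dots,g^Ne$. Follow a geodesic from $x$ to $z$ and assign depths as follows. The initial route has depth $0$. An essential move has depth one more than the greatest depth of a route node it destroys, and it passes this depth to what it creates. Flips do not change depths.

Each node is destroyed at most once, so the number of route wires of depth less than $j$ is bounded in terms of $j$. For large $N$, some $g^ne$ therefore has depth at least $j$. Choose the geodesic to pass through the median of $x,z,g^nx$. By convexity this median contains $g^ne$. Hence at least $j$ essential hyperplanes separate it from $x$, and they separate $g^nx$ from $x$ as well. The claim follows.

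The periodic path crosses finitely many $\langle g\rangle$-orbits of hyperplanes. A finite orbit contributes boundedly to the count above. A hyperplane with infinite orbit is crossed finitely often. If it is crossed an even number of times, its orbit also contributes boundedly. So there is an essential hyperplane $h$ with infinite orbit that separates $g^{-N}x$ from $g^Nx$ for all large $N$. We may take it to be crossed between $x$ and $gx$.

Construct $g'$ and $h'$ from $U'$ in the same way. Then $g$ and $g'$ commute, $g'h=h$, and $gh'=h'$.

Recording the sides of $h$ and $h'$ maps the 1-skeleton of $X$ to a 4-cycle. Closed paths thus have winding numbers. The two periodic paths span a rectangle with corners $g^{\pm N}g'^{\pm N}x$, whose boundary has winding number $\pm1$ for large $N$.

This boundary differs from the $\theta$-image of a closed path in the Cayley graph by translates of two fixed closed paths. The translating elements are $g^ig'^j$ with $\max(|i|,|j|)\ge N-1$. For large $N$, none of these translates crosses both $h$ and $h'$, so they have winding number zero.

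Consequently the $\theta$-image of some 2-cell has non-zero winding number. It contains a square where $h$ and $h'$ cross. Take $v,v'$ to be route nodes destroyed by these two moves. ∎

**Lemma 5.** *Chains in admissible graphs have length at most $\rho=3\rho_0$. For each $w$, their connected subgraphs with at most $w$ legs fall into finitely many classes.*

**Proof.** Suppose the $i$th and $j$th cycles of a chain have thick sides, with $i<j$. Lemma 4 gives nodes on these cycles that occur together in $E$. Hence $j-i+1\le\rho_0$. The parts before the first and after the last cycle with a thick side are thin. This gives the first assertion.

Next, fix thick pieces $U,U'$. We show that the pieces $UMU'$ occurring in $X$ fall into finitely many classes. By Lemma 4 we may replace $U,U'$ by members of finite lists so that their routes contain a pair $v,v'$ from finitely many $G$-orbits.

If $v$ is an inner node of a side of a chain in the route of $U$, replace it by the joint of its cycle nearer to $U'$. This joint has two wire-disjoint paths to $v$ and a third to $v'$. So it survives whenever $v$ and $v'$ do, and it is determined by them. Treat $v'$ likewise. The new pairs again lie in finitely many orbits.

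The part of $UMU'$ between the new $v$ and $v'$ is a wire or a component of the complement of $\{v,v'\}$. By convexity, it lies in finitely many classes. The rest of $UMU'$ comes from the finite lists, as required.

Now consider admissible graphs. Their nodes lie in finitely many orbits, so the components of the complement of a node lie in finitely many classes. This covers one-legged pieces and beads of arcs.

An arc either has fewer than $2k$ beads, or has the form $UMU'$ where $U$ and $U'$ have $k$ beads each. Lemma 3a) and the preceding argument give finitely many classes of arcs.

A general bead consists of boundedly many nodes, arcs, and components attached to those nodes. So there are finitely many classes of beads. The argument for arcs now applies to all two-legged pieces.

Finally, for a subgraph with at most $w$ legs, apply Lemma 2 to the ends of its leg wires. It is assembled from boundedly many nodes and pieces. A subgraph without legs is a whole graph, and these form one class. ∎

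## 3. Packings

A *packing* of a cactus is a family of connected subgraphs, called *clusters*. Each has at least one wire, and any two are nested or have no common node. A cluster *closes* those of its wires that lie in no smaller cluster. A wire in no cluster is *open*.

A packing has *width at most $w$* if at most $w$ wires are open, and each cluster has at most $w$ legs and closes at most $w$ wires.

A *step* adds or deletes a maximal cluster, or performs a move whose piece meets no cluster. A sequence of steps is a *realization* of its sequence of moves. A cluster present throughout is *frozen*. We often contract the maximal frozen clusters and work in the quotient cactus.

In the next two lemmas we allow more general *replacements*. They exchange one connected subgraph with at most $r$ wires for another with the same legs, and all graphs involved are cacti of degree at most $d'$. Constants may depend on $r$, $d'$ and $k$.

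A sequence of replacements has *travel at most $s$* if a marked node, the *head*, can visit each subgraph just before it is replaced while crossing at most $s$ wires in total. After a replacement the head is put at any new node.

**Lemma 6.** *Suppose $m$ replacements are to be performed on a cactus with $N$ nodes. Assume that:*

- *until all are done, at least one is available;*
- *available replacements are disjoint and stay available until performed;*
- *a newly available replacement lies within distance $k$ of the subgraph just created.*

*Then they can be performed with travel $O(N+m)$.*

**Proof.** We maintain a walk that starts at the head, meets every available replacement, and uses each wire at most twice. Initially it goes around a spanning tree.

If no available replacement contains the head, advance the head and shorten the walk by one. Otherwise perform such a replacement. Reroute the boundedly many passages of the walk through it. Then prefix a closed walk that covers the $k$-neighbourhood of the new subgraph. This adds $O(1)$ to the length.

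If a wire is now used three or more times, remove two uses. The multigraph of uses stays connected and keeps its parities, so it still has an Euler trail starting at the head.

The travel is at most the initial length plus all the increases. ∎

A rooted spanning tree defines a *standard packing*. Its clusters are the subgraphs induced on a node and its descendants, omitting those without wires. Each cycle has exactly one wire outside the tree, its *marker*. A standard cluster has at most two legs: the wire to its parent, and the marker of the cycle through that wire. It closes at most $2d'$ wires.

**Lemma 7.** *Let $m$ replacements with travel $s$ start from a cactus with $N$ nodes. They have a realization of length $O(N+m+s)$ between any prescribed standard packings. Its clusters have at most two legs and close at most $2d'$ wires. Its number of open wires is bounded in terms of $r$ and $d'$.*

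**Proof.** We keep the root at the head. Moving the root along a wire of the tree takes $O(1)$ steps. So does a replacement that contains the root and is spanned by its own tree wires: delete the clusters of its nodes, replace it, and complete the tree inside the new subgraph.

If the root lies on a cycle of length $l$, the marker can be moved anywhere on this cycle in $O(l)$ steps. Indeed, delete the top cluster. The other nodes of the cycle, with the clusters attached to them, form at most two stacks of nested arcs. Transferring one node between adjacent stacks takes at most two steps. With a bounded number of auxiliary stacks we can therefore reverse, split and concatenate them in $O(l)$ steps.

The *gate* of a cycle is its node nearest to the root. Its *imbalance* is the absolute difference between the lengths of its two paths from the gate to the marker. The sum of the imbalances is initially $O(N)$. It changes by $O(1)$ under each operation of the first paragraph.

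When the head must cross a marker, first move that marker opposite the gate. Before a replacement, treat similarly each cycle that is not contained in the replaced subgraph but has its marker there. Work outwards from the root, and put the marker outside the subgraph, as nearly opposite the gate as possible. Each such operation lowers the imbalance from $l-O(1)$ to $O(1)$. Their total cost is therefore $O(N+m+s)$.

Finally, to reach a prescribed standard packing, walk around its tree. On first reaching each cycle, put its marker in the prescribed position. This costs $O(N+m)$ steps. ∎

**Lemma 8.** *Let two packings of width at most $w$ agree inside some disjoint common clusters. Suppose that contracting these clusters leaves $N$ nodes. Then the packings are joined by $O(N)$ steps without moves, keeping these clusters frozen. The constant and the width are bounded in terms of $w$.*

We call such a path a *transition*.

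**Proof.** Start with the first packing and contract its maximal clusters. Put a standard packing on the bounded quotient. Deleting a maximal non-frozen cluster of the original packing is a replacement in this quotient. There are $O(N)$ such clusters, since each closes a wire. Lemmas 6 and 7 lead in $O(N)$ steps to a fixed standard packing of the quotient with $N$ nodes. Do the same for the second packing. ∎

We now fix constants $w_1,w_2$. Call a packing of an admissible graph *simple* if its clusters are pieces closing at most $w_1$ wires each, and at most $w_2$ wires are open.

Choose $w_1\ge2d$ so that the following holds.

$(*)$ *Any piece can be made a cluster using only pieces that close at most $w_1$ wires. Clusters of this kind already present inside it can be kept.*

A piece without wires needs no cluster. To prove $(*)$ for the others, contract the clusters already present. This increases neither the degree bound nor the chain bound. Apply Lemma 2 to the ends of the leg wires, or to any node if there are no legs. The piece splits into boundedly many nodes and smaller pieces, and we continue by induction.

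Choose $w_2$ to exceed the number of wires in the graphs of $E$, and the bound on open wires in Lemma 7. Here we use $d'=d$, with $r$ large enough for $w_1$ and the rules. The proof of Lemma 8 then shows that *transitions between simple packings can be taken simple*: its initial stage only decreases the number of open wires.

Let $W$ be a large constant. Define a graph $Z$ as follows. Its vertices are the pairs consisting of a vertex of $X$ and a packing of width at most $W$, all of whose clusters are equivalent to connected subgraphs of admissible graphs. Its edges are the steps.

The *area* of a closed path in $Z$ is the least number of conjugates of closed paths of length at most $W$ whose product is freely equal to it. Only finitely many lower bounds on $W$ will arise, and none of them depends on $W$.

A closed path in $Z$ is *simple* if its packings are simple and its moves form a closed path in $Y$.

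**Lemma 9.** *If simple closed paths of length $n$ have area $O(n^2)$, then Theorem 1 holds.*

**Proof.** By Lemma 5, the clusters in $Z$ lie in finitely many classes. Choose a representative of each.

For every cluster, together with the packing inside it, choose moves that turn it into its representative, as follows. First perform the moves chosen for its maximal proper clusters. One of finitely many graphs results, and boundedly many further moves finish the job.

Doing this for all maximal clusters maps the vertices of $Z$ to vertices of $X$ with graphs of bounded size. Adjacent vertices go to vertices at bounded distance. By property 3, the images lie at bounded distance from an orbit of $G$, and the action is proper. We obtain a map from $Z$ to $G$ that takes adjacent vertices to elements at bounded word distance. It multiplies areas by at most a constant.

A trivial word of length $n$ gives, through $\theta$, a closed path of length $O(n)$ in $E$. Its lift to $Y$ is closed, because the Cayley complex is simply connected. With empty packings it is a simple closed path. Its image in $G$ stays at bounded distance from the original word, so the two differ by $O(n)$ relators. ∎

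## 4. Rectangles

We first put Guba's theorem into the form we need. Consider ordered binary forests with $N$ leaves and at most eight trees. Join two forests if one arises from the other by merging two adjacent trees.

*In this graph, a closed path of length $n$ is a product of $O(n^2)$ conjugates of closed paths of bounded length, uniformly in $N$.*

To see this, consider the dyadic piecewise linear homeomorphisms $f:[0,j]\to[0,N]$, with $j\le8$ and slopes powers of $2$. Join two of them if they differ by splitting one unit interval of the domain into two. This connected graph does not depend on $N$, and $F$ acts on it freely and cocompactly. It has the stated property because the Dehn function of $F$ is quadratic [Gu].

The graph of forests is a retract of it. A forest gives the map that sends its leaves affinely onto the unit intervals. Conversely, the points $f^{-1}(i-1/3)$, for $1\le i\le N$, are ends of $j$ infinite binary trees. They span a forest, once vertices with one child are suppressed. A splitting changes this forest by at most one splitting. This proves the assertion.

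Now let $u_0,\dots,u_n$ be words. Suppose each equals the preceding one, or arises from it by adding or deleting a last letter. Form a graph whose vertices are the pairs $(t,\varphi)$, where $\varphi$ is a forest on the letters of $u_t$ with at most eight trees. Besides mergers, it has edges from time $t$ to time $t+1$. These keep the forest, apart from adding or deleting the last letter as a separate tree. Area in this graph is again measured by closed paths of bounded length.

Write $[T,a_1\dots a_h]$ for the comb $(\cdots((Ta_1)a_2)\cdots a_h)$, and $[a_1\dots a_h]$ for the comb without $T$.

**Lemma 10.** *Suppose the words $u_t$ have a common prefix that is never changed. Let it carry fixed trees $S,T$, where $S$ may be absent. Let $v_t$ be the rest of $u_t$, and assume $|v_0|\le n$. Then the paths*
$$t\mapsto(S,[T,v_t]),\qquad t\mapsto(S,T,[v_t])$$
*bound area $O(n^2)$. At each end we join them by unloading the comb onto a reversed comb and loading it back.*

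**Proof.** Let $D(n)$ be the supremum of these areas, with $n$ a power of $4$. Divide time into four equal intervals. On one interval write $v_t=qv'_t$, where initially $v'_t$ consists of the last $n/4$ letters, or of all letters if there are fewer. Then $q$ does not change on this interval.

At cost $D(n/4)$, replace the first path by $(S,[T,q],[v'_t])$. At cost $D(n/4)+O(n)$, replace the second by $(S,T,[q],[v'_t])$. The extra $O(n)$ pays for temporarily merging the idle trees $S$ and $T$.

The two new paths differ only on the fixed prefix, where their forests are at distance $O(n)$. So they bound a grid of $O(n^2)$ squares. What remains at the five dividing times are closed paths of forests of length $O(n)$. Thus
$$D(n)\le8D(n/4)+O(n^2),$$
and $D(n)=O(n^2)$. ∎

We need to restrict closed paths to parts of a graph. Let $A$ be a connected subgraph whose leg wires survive. A *path on $A$* is a path in $Z$ with the following properties:

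- all steps take place in $A$, and every cluster meeting $A$ lies in $A$;
- each component of the complement of $A$ is a cluster, unless it has no wires;
- each of its graphs can be made admissible by moves outside $A$.

The last condition lets us use any connected subgraph of $A$ with boundedly many legs as a cluster. The width of such a path is measured in the cactus $A$ alone. The components of the complement must be packed with width at most a constant $W_0$. We take $W_0$ larger than the widths produced below, and $W$ large compared with $W_0$.

If $B\subset A$ is another such subgraph, the *restriction* $\ell|B$ keeps the moves in $B$, and the components of the intersections of clusters with $B$. Its area is understood as the supremum over all ways of completing it outside $B$. Each cluster that is added or deleted in $\ell|B$ closes a wire of $B$ that the corresponding cluster of $\ell$ closes.

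**Lemma 11.** *Let $\ell$ be a closed path on $A$ of length $n$ and bounded width, where $A$ has boundedly many legs. Let $e$ be a surviving wire of $A$ that is open at some time. Replacing every cluster $C$ of $\ell$ by the components of $C-e$ changes the area by $O(n^2)$.*

**Proof.** Start at a time when $e$ is open. At time $t$, the clusters containing $e$ form a sequence $C_1\subset\dots\subset C_h$. Associate with it the word $e\,a_0a_1\dots a_h$, where $a_0$ is a dummy letter. Only its last letter can be added or deleted by a step.

A forest on this word defines a packing. Delete $C_1,\dots,C_h$. For each inner vertex of the forest whose last leaf is $a_j$, with $j\ge1$, add the components of

- $C_j$, if its first leaf is $e$;
- $C_j-e$, if its first leaf is $a_0$ or $a_1$;
- $C_j$ with the nodes of $C_{i-1}$ removed, if its first leaf is $a_i$ with $i\ge2$.

Omit repetitions and components without wires. The resulting clusters are nested or disjoint.

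Their legs come from $e$ and from the legs of two of the $C_i$. A merger closes only $e$, leg wires of one $C_i$, and wires closed by at most two of the $C_i$. Open wires are bounded in the same way, as there are at most eight trees. So these packings have bounded width, and adjacent forests give packings at bounded distance. The same is true for edges in the time direction.

The comb $[e,a_0\dots a_h]$ gives the original packing, and the forest $(e,[a_0\dots a_h])$ gives the new one. Apply Lemma 10. ∎

Cut all surviving wires that are open at some time. We call the components *compartments*. By Lemma 1, a compartment is a node, a maximal frozen cluster, or a piece in which moves occur. Compartments of the last kind are *active*. An active compartment with $m$ moves has $O(m)$ nodes.

**Lemma 12.** *Let $\ell$ be a closed path of length $n$ and width at most $w$ on a piece. Let $U_i$ be its active compartments. Then*
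$$\operatorname{Area}(\ell)\le\sum_i\operatorname{Area}(\ell|U_i)+O(n^2),\qquad \sum_i\operatorname{length}(\ell|U_i)\le wn.$$
*In particular, a closed path without moves has area $O(n^2)$.*

**Proof.** The compartments form a cactus whose degrees, counting outer legs, are at most $d'=\max(d,w)+2$. Give a compartment one unit of weight for each move in it. Each time a wire is opened or closed, give one unit to a compartment containing one of its ends. The total weight is at most $wn$. The length of $\ell|B$ is at most the weight $n_B$ of $B$.

Let $B$ be a connected subgraph of this cactus with at most $12d'$ legs. A cactus has treewidth at most two. So, for any weights, deleting at most three nodes leaves components with at most half of the total weight each. Apply this both to our weights and to the legs of $B$. Cut all wires of $B$ at the at most six chosen compartments.

The resulting parts are the chosen compartments and some connected subgraphs. Each of the latter has weight at most $n_B/2$ and at most $6d'+6d'$ legs.

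By Lemma 11, the cutting costs $O(n_B^2)$. The new path is a shuffle of the restrictions to the parts. Steps in different parts commute, so another $O(n_B^2)$ squares turn it into the product of these restrictions. In each factor, make the components of the idle complement into clusters. This costs $O(n_B)$, and the new clusters have width bounded in terms of $w$.

Repeat until only single compartments and parts of weight zero remain. Among them, only active compartments have non-constant restrictions. At depth $j$, the parts being divided have weights at most $2^{-j}wn$ and total weight at most $wn$. So the sum of all the $n_B^2$ is at most $2w^2n^2$. ∎

**Lemma 13.** *Let $\ell$ be a simple closed path of length $n$. Suppose that in each compartment its moves form, up to cyclic shift, a sequence followed by its inverse. Then $\ell$ has area $O(n^2)$.*

**Proof.** Put $w=\max(w_1,w_2)$. Let $P,Q$ be realizations of the same sequence of moves on a piece with at most $n$ nodes. Assume they have lengths at most $n$ and widths at most $w$. Join their ends by the transitions of Lemma 8. Let $D(n)$ be the supremum of the resulting areas. By Lemma 12 it suffices to show that $D(n)=O(n^2)$.

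Fix an integer $K$ and let $n\ge K$. Divide $P$ and $Q$ into $K$ pairs of subpaths of length $O(n/K)$, so that the two members of a pair have the same moves. Join corresponding ends by transitions of length $O(n)$. Apply Lemma 12 to each of the $K$ closed paths obtained.

In each active compartment, replace the two restricted transitions by those of Lemma 8 for that compartment. The differences are closed paths without moves, of total length $O(n)$ for each pair. By Lemma 12 they cost $O(n^2)$.

We are left with problems of the original kind, since restriction does not increase the width of $P$ or $Q$. For one pair, their sizes $n_i$ have sum at most $Cn/K$, where $C$ does not depend on $K$. Summing over all pairs,
$$D(n)\le\sum_iD(n_i)+C_Kn^2,\qquad\sum_i n_i^2\le\frac{C^2}{K}\,n^2.$$
Take $K\ge2C^2$. For $n<K$ the paths have bounded length. Induction gives $D(n)=O(n^2)$. ∎

This applies to the boundary of a rectangular grid of squares in $Y$, with any simple realizations of its four sides. Horizontal and vertical moves never involve a common node, so each compartment contains moves of only one direction. It also applies to two realizations of one path, which we regard as a degenerate rectangle.

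## 5. Bundles

For a non-empty path $\gamma$ in $Y$, call a piece *idle* if it is maximal among the pieces whose nodes all survive along $\gamma$. Idle pieces are disjoint. By Lemmas 2 and 5, contracting them leaves $O(|\gamma|)$ nodes at every time.

A *bundle* is the set of oriented hyperplanes separating one vertex of $Y$ from another. The idle pieces are the same for all geodesics that cross it between these vertices.

Contract the idle pieces, and call a move available if it leads towards the second vertex. Available moves span a cube. By Lemma 3b), a newly available move lies within distance $k$ of the preceding one. Lemma 6 therefore gives an order of the $m$ hyperplanes with travel $O(m)$ in the quotient. We fix one such order for each bundle.

The same order works wherever the bundle occurs. Indeed, suppose it leads both from $x$ to $y$ and from $x'$ to $y'$. Every hyperplane separating $x$ from $x'$ then crosses every hyperplane of the bundle. So a geodesic from $x$ to $x'$ only makes moves inside idle pieces, and the quotient stays the same.

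We always traverse a bundle in its fixed order, or backwards in the reverse order.

**Lemma 14.** *Let $\gamma$ be a concatenation of at most $2^j$ bundles, with $m\ge1$ moves in total. Fix simple packings at its ends in which the idle pieces are clusters, packed identically at both ends. Then $\gamma$ has a simple realization between these packings of length $O((j+1)m)$, keeping the idle pieces frozen.*

**Proof.** For $j=0$, use Lemmas 7 and 8. For $j>0$, divide the bundles into two consecutive groups of at most $2^{j-1}$ each. The idle pieces of $\gamma$ lie inside those of each group. By $(*)$ we can pack the latter while keeping the former frozen. Realize the two groups by induction. Three transitions, each of length $O(m)$, join these realizations to one another and to the given packings. ∎

**Proof of Theorem 1.** Let $f(n)$ be the supremum of the areas of simple closed paths of length at most $n$. Fix an integer $K\ge2$ and assume $n\ge K$. Cut such a path $\ell$ into subpaths $P_0,\dots,P_{K-1}$ of length $O(n/K)$. Let $x_0,\dots,x_K=x_0$ be their ends in $Y$.

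Let $H_t$ be the set of hyperplanes separating $x_0$ from $x_t$. Write $h<h'$ if $h$ separates $x_0$ from $h'$. The downward closed subsets of $H_t$ correspond to the vertices between $x_0$ and $x_t$. Incomparable members of $H_t$ cross.

For $1\le i\le j<K$ put
$$B_{ij}=(H_i\cap\dots\cap H_j)\setminus(H_{i-1}\cup H_{j+1}).$$
Then $H_t$ is the disjoint union of the $B_{ij}$ with $i\le t\le j$. If $h\in B_{ij}$ and $h'\in B_{i'j'}$ in this decomposition, and $h<h'$, then $[i,j]\supseteq[i',j']$.

List these sets by increasing $i$, and for equal $i$ by decreasing $j$. Initial segments of the list are downward closed. So the sets are bundles, and the list defines a geodesic $\pi_t$ from $x_0$ to $x_t$. We omit empty bundles.

Define a path $\gamma_t$ from $x_t$ to $x_{t+1}$. It first crosses
$$B_{tt},\ B_{t-1,t},\ \dots,\ B_{1t}$$
backwards, and then crosses
$$B_{t+1,K-1},\ \dots,\ B_{t+1,t+1}.$$
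All intermediate sets are downward closed. The path crosses exactly the hyperplanes separating $x_t$ from $x_{t+1}$. It is therefore a geodesic with $O(n/K)$ moves, made of fewer than $K$ bundles.

The closed path $\pi_t\gamma_t\pi_{t+1}^{-1}$ is a product of at most $K^3$ conjugates of rectangles. Indeed, when $B_{it}$ is to be removed, the bundles after it in the current list are of the form $B_{i'j'}$ with $i'>i$ and $j'>t$. Neither of the intervals $[i,t]$ and $[i',j']$ contains the other. So all hyperplanes of the one bundle cross all those of the other. We move $B_{it}$ to the end of the list, using one rectangle for each exchange, and cancel it.

Since $\pi_0$ and $\pi_K$ are empty, the closed path $\gamma_0\cdots\gamma_{K-1}$ is a product of at most $K^4$ conjugates of rectangles.

The frozen clusters of $P_t$ survive along the geodesic $\gamma_t$. Contracting them leaves $O(n/K)$ nodes. By $(*)$ and Lemmas 8 and 14, the path $\gamma_t$ has a simple realization $Q_t$ of length $O((n/K)\log K)$. It has the same ends as $P_t$ and keeps these clusters frozen. If $\gamma_t$ is empty, $Q_t$ is just a transition. Thus $P_tQ_t^{-1}$ is a simple closed path of length at most
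$$C\,\frac{n\log K}{K},$$
where $C$ does not depend on $K$.

It remains to fill $Q_0\cdots Q_{K-1}$. The frozen clusters of $\ell$ survive in all our rectangles, and contracting them leaves $O(n)$ nodes. Choose simple packings containing them at all corners. By $(*)$ and Lemmas 8 and 14, every side has a simple realization of length $O(n)$. At most $K^2$ degenerate rectangles compare these realizations with the corresponding parts of the $Q_t$.

By Lemma 13 each rectangle has area $O(n^2)$. So do the boundedly many closed paths of transitions that may remain between them. Consequently
$$f(n)\le K\,f\!\left(C\,\frac{n\log K}{K}\right)+C_Kn^2 .$$

Choose $K$ with $C^2(\log K)^2/K\le1/2$, and take $W\ge K$. Induction gives $f(n)=O(n^2)$. Lemma 9 completes the proof. ∎

Thompson's group $V$ is a rearrangement group with a disconnected replacement graph. Theorem 1 does not apply to it, and we do not decide whether its Dehn function is quadratic. We also leave open the case of connected rules with three or more terminals, where Lemma 1 fails.

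## References

[AHLT] S. Alstrup, J. Holm, K. de Lichtenberg, M. Thorup, Maintaining information in fully dynamic trees with top trees, *ACM Trans. Algorithms* 1 (2005).

[BF] J. Belk, B. Forrest, Rearrangement groups of fractals, *Trans. Amer. Math. Soc.* 372 (2019).

[Fa1] D. Farley, Finiteness and CAT(0) properties of diagram groups, *Topology* 42 (2003).

[Fa2] D. Farley, Actions of picture groups on CAT(0) cubical complexes, *Geom. Dedicata* 110 (2005).

[Gu] V. Guba, The Dehn function of Richard Thompson's group $F$ is quadratic, *Invent. Math.* 163 (2006); arXiv:math/0211395.

[GS1] V. Guba, M. Sapir, Diagram groups, *Mem. Amer. Math. Soc.* 130 (1997).

[GS2] V. Guba, M. Sapir, On subgroups of R. Thompson's group $F$ and other diagram groups, arXiv:math/0005114.

[Hu] G. Huet, The zipper, *J. Funct. Programming* 7 (1997).

[Le] I. Leary, A metric Kan–Thurston theorem, *J. Topol.* 6 (2013).

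[Lo] A. Lorrain, The Dehn function of Thompson's group $V$ is at most sextic, arXiv:2608.03813.

[Mi] M. Migliorini, Thompson's group $T$ has quadratic Dehn function, arXiv:2410.23088.

[Ol] A. Olshanskii, Hyperbolicity of groups with subquadratic isoperimetric inequality, *Internat. J. Algebra Comput.* 1 (1991).

[Sa] M. Sageev, Ends of group pairs and non-positively curved cube complexes, *Proc. London Math. Soc.* 71 (1995).

[We] J. Weis, Polynomial filling functions of sublevel sets in CAT(0) cube complexes, arXiv:2610.06276.

[WZ] S. Witzel, M. Zaremsky, The Basilica Thompson group is not finitely presented, *Groups Geom. Dyn.* 13 (2019).
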